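\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thintro}{Theorem}
\renewcommand{\thethintro}{\Alph{thintro}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Bernstein--Gelfand--Gelfand resolutions over $\ZZ_{(p)}$\\
for $p$-small weights, by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
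\maketitle

\section*{Introduction}

Fix a prime $p$ and put $A=\ZZ_{(p)}$. Let $G\supseteq B\supseteq T$ be a split connected reductive group over $\ZZ$, a Borel subgroup and a split maximal torus. Write $X\supseteq X^+$ for the weights and the dominant weights, and $R\supseteq R^+\supseteq\Delta$ for the roots, the positive roots and the simple roots. Put $N=|R^+|$ and $\rho=\frac12\sum_{\beta\in R^+}\beta$. The Weyl group $W$, with length function $\ell$, acts on $X$ by $w\cdot\nu=w(\nu+\rho)-\rho$. A weight $\lambda\in X^+$ is \emph{$p$-small} if it lies in the closed fundamental $p$-alcove, that is, if
\[
\pr{\lambda+\rho}{\beta}\le p\qquad\text{for all }\beta\in R^+ .
\]

Let $P\supseteq B$ be a parabolic subgroup, $L\supseteq T$ its Levi subgroup, and $U_P^-$ the unipotent radical of the opposite parabolic. A subscript $L$ marks the objects attached to $L$. Let $W(i)$ be the set of elements of length $i$, and put
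\[
W^L=\{w\in W\mid w^{-1}R_L^+\subseteq R^+\},\qquad W^L(i)=W^L\cap W(i).
\]
Denote by $\fg,\fb,\fp,\fl,\fu_P^-$ the Lie algebras over $A$ of $G,B,P,L,U_P^-$, and by $V(\lambda)$ and $V^L(\xi)$ the Weyl modules over $A$ for $G$ and $L$. The generalized Verma module of highest weight $\xi\in X_L^+$ is
\[
M_\fp(\xi)=U(\fg)\otimes_{U(\fp)}V^L(\xi).
\]

The purpose of this paper is to give an elementary proof of the main theorem of Polo and Tilouine \cite{PT}, which carries over to $A$ the resolutions constructed in characteristic zero in \cite{BGG}, \cite{Le} and \cite{Ro}. We prove it in the following form (see \ref{pfA}).

\begin{thintro}\label{A}
For every $p$-small $\lambda\in X^+$ there is an exact sequence of $U(\fg)$-modules
\[
0\to D_N\to\cdots\to D_0\to V(\lambda)\to0,
\qquad D_i=\bigoplus_{w\in W^L(i)}M_\fp(w\cdot\lambda).
\]
\end{thintro}

The hypotheses are those of \cite{PT}. The conclusion is stronger, since there $D_i$ is only shown to have a filtration with these quotients. The integral form of Kostant's theorem \cite{Ko} follows at once (see \ref{pfB}).

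\begin{thintro}\label{B}
For every $p$-small $\lambda\in X^+$ and every $i$, one has, as $L$-modules,
\[
H_i(\fu_P^-,V(\lambda))\cong\bigoplus_{w\in W^L(i)}V^L(w\cdot\lambda).
\]
\end{thintro}

In \cite{PT} the resolution is cut out of the standard complex by the centre of the enveloping algebra. This requires the description of central characters modulo $p$, due to Carter and Lusztig in type $A$ and to Kac and Weisfeiler otherwise. It also requires the simplicity of $p$-small Weyl modules modulo $p$ and Kostant's computations over $\QQ$. The other treatments in characteristic $p$ known to us, of the resolution (\cite{LP}, \cite[\S\,8.2]{Or}) or of Kostant's formula (\cite{FP}, \cite{UGA}), likewise depend on central characters or on the linkage principle.

None of these results is used here, and there is no division into cases. Neither the BGG theorem nor Kostant's theorem is assumed over $\QQ$, and the Bruhat order plays no role. The arithmetic input is that the structure constants $j(a-j)$, $0<j<a$, of the $a$-dimensional representation of $\fsl_2$ are units of $A$ when $a\le p$. There are three steps.
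\begin{enumerate}
\item Each simple reflection shifts the homology of $\fu_B^-$ by one degree. This determines that homology (\ref{kostant}).
\item For $P=B$, the resolution is built term by term. Step 1 gives the weights of the generators of each kernel, and a rank one argument shows that they can be taken to be singular vectors (\ref{borel}).
\item The resolution for $P$ is a quotient of the one for $B$ (\ref{quot}, \ref{pfA}).
\end{enumerate}

Step 1 is an integral Lie algebra version of Demazure's proof of Bott's theorem \cite{De}; for line bundles in characteristic $p$, see \cite[II.5]{Ja}. Reduction to rank one was applied to Kostant's theorem in characteristic zero by Aribaud \cite{Ar}. Zhgoon \cite{Zh} has recently used Demazure's method to obtain the BGG resolution in characteristic zero from local cohomology. Testing exactness on coinvariants goes back to \cite{BGG}, and the passage to a parabolic quotient to \cite{Le}. The estimate in Lemma \ref{small}\,a) is taken from \cite{PT}, and we include its short proof. The main new ingredient is the construction of the singular vectors in Step 2.

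The proof of Theorems \ref{A} and \ref{B} is complete at the end of Section 2. Sections 3 and 4 are complements, which recover the two remaining theorems of \cite{PT}.

\begin{thintro}\label{C}
For $p$-small $\lambda\in X^+$, the group $H_i(U_P^-(\ZZ),V(\lambda))$ carries a natural finite $L(\ZZ)$-stable filtration whose associated graded $L(\ZZ)$-module is $\bigoplus_{w\in W^L(i)}V^L(w\cdot\lambda)$.
\end{thintro}

\begin{thintro}\label{D}
For $p$-small $\lambda\in X^+$, the standard complex
\[
\Dist(G)\otimes_{\Dist(P)}\bigl(\Lambda^\bullet(\fg/\fp)\otimes V(\lambda)\bigr)
\]
has a direct summand whose term of degree $i$ is
\[
\bigoplus_{w\in W^L(i)}\Dist(G)\otimes_{\Dist(P)}V^L(w\cdot\lambda).
\]
\end{thintro}

Here $\Dist$ is the distribution algebra over $A$. Our proof of Theorem \ref{C} avoids the theorems of Hartley and Pickel and the Artin--Rees property. Theorem \ref{D} is proved in \cite{PT} for abelian $\fu_P^-$; as the authors expected, this restriction is unnecessary.

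\section{Notation and preliminaries}

\subsection{Conventions.}\label{conv}
We work over $A$, and a subscript $\QQ$ denotes extension of scalars. Fix a $p$-small $\lambda\in X^+$ and put $V=V(\lambda)$, with highest weight vector $v_\lambda$. Put $\fn=\fu_B^-$. For $\beta\in R^+$, let $e_\beta$ and $f_\beta$ be Chevalley root vectors of weights $\beta$ and $-\beta$, normalized so that $[e_\beta,f_\beta]$ acts on vectors of weight $\nu$ by $\pr\nu\beta$.

We use freely the PBW theorem, finite dimensional representation theory over $\QQ$, and the fact that $H_\bullet(\fn,M)=\Tor_\bullet^{U(\fn)}(A,M)$ is the homology of the Chevalley--Eilenberg complex $\Lambda^\bullet\fn\otimes M$. We also use the decomposition $\Dist(G)=\Dist(U_P^-)\otimes\Dist(P)$, in which $\Dist(U_P^-)$ has as a basis the ordered products of the divided powers $f_\beta^k/k!$ with $\beta\in R^+\setminus R_L^+$ \cite[II.1.12]{Ja}. In particular, $V=\Dist(G)v_\lambda$ is spanned by products of divided powers of the $f_\beta$, $\beta\in R^+$, applied to $v_\lambda$.

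\subsection{Verma modules.}\label{nak}
By a \emph{module} we mean a $\fg$-module with a compatible weight grading $M=\bigoplus_{\nu\in X}M_\nu$, whose weights lie in finitely many sets $\nu-\mathbb NR^+$. Maps of modules preserve weights. A weight vector killed by all the $e_\beta$ is called \emph{singular}. The Verma module $M(\nu)=U(\fg)\otimes_{U(\fb)}A_\nu$ is free of rank one over $U(\fn)$, and maps $M(\nu)\to M$ correspond to singular vectors in $M_\nu$.

\begin{lem}
A map $M\to M'$ which is surjective modulo $\fn$ is surjective. If it is bijective modulo $\fn$ and $M'$ is $U(\fn)$-free, it is bijective.
\end{lem}

\begin{proof}
A non-zero module $Y$ has a maximal weight, so $Y\ne\fn Y$. Apply this to the cokernel. In the second case apply it also to the kernel, which is a direct summand of $M$ over $U(\fn)$.
\end{proof}

\subsection{Rank one.}\label{rankone}
Whenever a simple root $\alpha$ has been chosen, we write $e,f,s$ for $e_\alpha,f_\alpha,s_\alpha$, and $\fm$ for the span of the $f_\beta$ with $\beta\neq\alpha$. Thus $\fn=Af\oplus\fm$, and $e,f$ normalize $\fm$. If $v$ is a vector of weight $\nu$ killed by $e$, and $a=\pr{\nu+\rho}\alpha$, then
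\begin{equation}\label{sl2}
ef^jv=j(a-j)f^{j-1}v\qquad(j\ge1).
\end{equation}
Call a module \emph{$\alpha$-finite} if it is torsion-free over $A$ and $f$ acts on it locally nilpotently.

\begin{lem}
{\rm a)} An $\alpha$-finite module has no non-zero singular vector of a weight $\nu$ with $\pr\nu\alpha<0$.

{\rm b)} Let $v$ be the generator of $M(\nu)$ and suppose that $a=\pr{\nu+\rho}\alpha\ge1$. Then $f^av$ is singular and generates a copy of $M(s\cdot\nu)$, with $\alpha$-finite quotient.
\end{lem}

\begin{proof}
a) Here $a\le0$, so by (\ref{sl2}) the relation $f^jv=0$ implies $f^{j-1}v=0$.

b) The vector $f^av$ is killed by $e$ because of (\ref{sl2}), and by the other $e_\beta$ for weight reasons. As $U(\fn)=U(\fm)\otimes A[f]$, it generates a free $U(\fn)$-module, and the quotient $U(\fm)\otimes A[f]/(f^a)$ is $A$-free. On this quotient $f$ is locally nilpotent, because $\operatorname{ad}f$ is locally nilpotent on $U(\fg)$.
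\end{proof}

\subsection{$p$-small weights.}\label{small}

\begin{lem}
{\rm a)} Every weight $\nu$ of $\Lambda^\bullet\fn\otimes V$ satisfies $\pr\nu\beta\le p-1$ for all $\beta\in R^+$.

{\rm b)} One has $V=U(\fn)v_\lambda$. Hence $H_0(\fn,V)=A_\lambda$.
\end{lem}

\begin{proof}
a) The elements $\nu+\rho$ are the sums $\eta+\frac12\sum_{\gamma\in R^+}\pm\gamma$, where $\eta$ is a weight of $V$. They form a $W$-stable subset of $\lambda+\rho-\mathbb NR^+$. Choose $w$ so that $w\beta^\vee$ is dominant. Then
\[
\pr\nu\beta<\pr{\nu+\rho}\beta=\pr{w(\nu+\rho)}{w\beta}\le\pr{\lambda+\rho}{w\beta}\le p .
\]

b) By a) and the symmetry $s_\beta$, the weights $\eta$ of $V$ satisfy $|\pr\eta\beta|\le p-1$. So $f_\beta^k/k!$ acts as zero if $k\ge p$. If $k<p$, then $k!$ is a unit of $A$.
\end{proof}

\section{Kostant's theorem and the BGG resolution over $\ZZ_{(p)}$}

\subsection{}\label{lef}
Let $\alpha\in\Delta$ and let $E=\Lambda^\bullet\fm\otimes V$ be the Chevalley--Eilenberg complex of $\fm$. The elements $e$ and $f$ act on $E$ by chain maps.

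\begin{lem}
If $k=\pr\nu\alpha\ge0$, then $f^k:E_\nu\to E_{\nu-k\alpha}$ is bijective.
\end{lem}

\begin{proof}
By Lemma \ref{small}\,a), $E_\QQ$ is a direct sum of $X$-graded simple $\fsl_2$-modules of dimensions $a\le p$. So $E_\nu$ and $E_{\nu-k\alpha}$ are free $A$-modules of the same rank. By (\ref{sl2}), the eigenvalues of $e^kf^k$ on $E_\nu$ are products of integers $j(a-j)$ with $0<j<a\le p$. These are units of $A$, hence so is $\det(e^k)\det(f^k)$.
\end{proof}

\subsection{The homology of $\fn$.}\label{kostant}

\begin{prop}
For every $i$, one has $H_i(\fn,V)\cong\bigoplus_{w\in W(i)}A_{w\cdot\lambda}$.
\end{prop}

\begin{proof}
Put $H_i(\mu)=H_i(\fn,V)_\mu$, for $i\in\ZZ$ and $\mu\in X$. Let $\alpha\in\Delta$ be such that $a=\pr{\mu+\rho}\alpha\ge0$. We claim that
\begin{equation}\label{shift}
H_i(\mu)\cong H_{i+1}(s\cdot\mu)\qquad\text{for all }i\in\ZZ.
\end{equation}
Up to signs, $\Lambda^\bullet\fn\otimes V=E\oplus(f\wedge E)$ is the mapping cone of $f:E\to E$. So $H_\bullet(\mu)$ is the homology of the cone of $f:E_{\mu+\alpha}\to E_\mu$. If $a=0$, this map is bijective by Lemma \ref{lef}, and $s\cdot\mu=\mu$, so both sides of (\ref{shift}) vanish. If $a\ge1$, consider the chain maps
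\[
E_{\mu+\alpha}\xrightarrow{\ f\ }E_\mu\xrightarrow{\ f^{a-1}\ }E_{s\cdot\mu+\alpha}\xrightarrow{\ f\ }E_{s\cdot\mu}.
\]
By Lemma \ref{lef}, the middle map and the composite of all three are bijective. Hence the first map is injective, the last is surjective, and the cokernel of the first is isomorphic to the kernel of the last. The $i$-th homology of this cokernel is $H_i(\mu)$, and that of this kernel is $H_{i+1}(s\cdot\mu)$. This proves (\ref{shift}).

Every weight has the form $w\cdot\mu$ with $\mu+\rho$ dominant. For such $\mu$, applying (\ref{shift}) along a reduced expression of $w$ gives
\[
H_i(\mu)\cong H_{i+\ell(w)}(w\cdot\mu)\qquad(i\in\ZZ,\ w\in W).
\]
The longest element has length $N$, and $\Lambda^j\fn=0$ for $j>N$. Therefore $H_i(\mu)=0$ for $i\ne0$. Finally, by Lemma \ref{small}\,b), $H_0(\mu)$ is $A$ if $\mu=\lambda$ and is zero otherwise.
\end{proof}

\subsection{The resolution for $P=B$.}\label{borel}
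For $w\in W$, let $M_w=M(w\cdot\lambda)$, with generator $v_w$. Put
\[
C_{-1}=V,\qquad C_i=\bigoplus_{w\in W(i)}M_w\quad(i\ge0).
\]
Let $\alpha\in\Delta$ and $y\in W$. We write $sy>y$ if $\ell(sy)=\ell(y)+1$, which means that $a=\pr{y(\lambda+\rho)}\alpha$ is positive. In this case $\pr{sy\cdot\lambda}\alpha<0$, and the weight space of $M_y$ of weight $sy\cdot\lambda$ is spanned by the singular vector
\[
v_{y,\alpha}:=f^av_y .
\]

\begin{prop}
There is an exact sequence $0\to C_N\to\cdots\to C_0\to V\to0$.
\end{prop}

\begin{proof}
We construct maps $d:C_i\to C_{i-1}$, with kernels $K_i$, by induction on $i\geq 0$. With $K_{-1}=V$, we require:
\begin{itemize}
\item[(I$_i$)] $d(C_i)=K_{i-1}$ and $K_i\subseteq\fn C_i$;
\item[(II$_i$)] if $w\in W(i)$, $\alpha\in\Delta$ and $w=s_\alpha y>y$, the $M_y$-component of $dv_w$ is a unit multiple of $v_{y,\alpha}$.
\end{itemize}
For $i=0$ take the map $M(\lambda)\to V$, which is onto by Lemma \ref{small}\,b). Suppose that $d$ has been constructed up to degree $i$, and put $K=K_i$. The $C_j$ are $U(\fn)$-free, so dimension shifting identifies $H_{i+1}(\fn,V)$ with the kernel of $K/\fn K\to C_i/\fn C_i$. This map is zero by (I$_i$). Proposition \ref{kostant} therefore gives
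\begin{equation}\label{gens}
K/\fn K\cong\bigoplus_{w\in W(i+1)}A_{w\cdot\lambda}.
\end{equation}

Fix $w\in W(i+1)$. Let $\alpha$ be any simple root with $w=sy>y$, and put $a=\pr{y(\lambda+\rho)}\alpha$. Define $\phi_\alpha:K_{w\cdot\lambda}\to A$ by writing the $M_y$-component of $x$ as $\phi_\alpha(x)\,v_{y,\alpha}$.

\medskip\noindent
{\bf Claim 1.} \emph{The form $\phi_\alpha$ vanishes on $(\fn K)_{w\cdot\lambda}$.}

\smallskip
It suffices to show that every $u\in K$ of weight $w\cdot\lambda+\beta$, with $\beta\in R^+$, has zero $M_y$-component. This weight equals $y\cdot\lambda-a\alpha+\beta$, so it occurs in $M_y$ only if $\beta=\alpha$. In that case the component is $cf^{a-1}v_y$ for some $c\in A$. By (\ref{sl2}), the component of $e^{a-1}u$ is then $c\,((a-1)!)^2v_y$. Since $e^{a-1}u\in K\subseteq\fn C_i$, we get $c=0$.

\medskip\noindent
{\bf Claim 2.} \emph{There is a singular vector $x\in K_{w\cdot\lambda}$ with $\phi_\alpha(x)=1$.}

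\smallskip
If $i=0$, take $x=v_{y,\alpha}$; its image in $V$ is zero by Lemma \ref{rankone}\,a). Let $i\ge1$. Write $C_j=C_j^+\oplus C_j^-$, where $C_j^+$ is the sum of the $M_z$ with $sz>z$ and $C_j^-$ is the sum of the others. Let $C_j'\subseteq C_j^+$ be the submodule generated by the $v_{z,\alpha}$. By Lemma \ref{rankone}, $C_j^+/C_j'$ is $\alpha$-finite, and so
\begin{itemize}
\item[$(*)$] every singular vector of $C_j^+$ whose weight $\nu$ satisfies $\pr\nu\alpha<0$ lies in $C_j'$.
\end{itemize}
For $1\le j\le i$, let $\partial:C_j^-\to C_{j-1}^+$ be the corresponding component of $d$. By $(*)$, its image lies in $C_{j-1}'$. Both $C_j^-$ and $C'_{j-1}$ are direct sums of Verma modules with the pairwise distinct highest weights $sz\cdot\lambda$, where $z\in W(j-1)$ and $sz>z$. Modulo $\fn$, the map between them is therefore diagonal, and its diagonal entries are units by (II$_j$). By Lemma \ref{nak},
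\[
\partial:C_j^-\xrightarrow{\ \sim\ }C_{j-1}'\qquad(1\le j\le i).
\]

By $(*)$ again, the $C_{i-1}^+$-component of $dv_{y,\alpha}$ lies in $C'_{i-1}$. So it equals $\partial x^-$ for a singular vector $x^-\in C_i^-$ of weight $w\cdot\lambda$. Put $x=v_{y,\alpha}-x^-$; then $dx\in C_{i-1}^-$. If $i=1$, this module is zero. If $i\ge2$, then $d^2=0$ gives $\partial(dx)=0$, and $\partial$ is injective. In both cases $x\in K$. As $M_y\subseteq C_i^+$, we have $\phi_\alpha(x)=1$, which proves Claim 2.

\medskip
By (\ref{gens}) and the two claims, each $\phi_\alpha$ induces an isomorphism from $(K/\fn K)_{w\cdot\lambda}$ to $A$. Choose one $\alpha$ and define $dv_w$ to be the vector $x$ of Claim 2. Its class generates $(K/\fn K)_{w\cdot\lambda}$, so $\phi_{\alpha'}(x)$ is a unit for every other possible choice $\alpha'$. Doing this for all $w\in W(i+1)$, we obtain a map $d:C_{i+1}\to K$ which satisfies (II$_{i+1}$). It is bijective modulo $\fn$, so (I$_{i+1}$) follows from Lemma \ref{nak}. This completes the induction. Since $C_{N+1}=0$, we have $K_N=0$.
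\end{proof}

\subsection{Passage to a parabolic subgroup.}\label{quot}
Call a module $Y$ \emph{$P$-finite} if it is torsion-free over $A$ and $Y_\QQ$ is a union of finite dimensional $\fp_\QQ$-modules. Examples are $V$ and $U(\fg)\otimes_{U(\fp)}F$, for any $P$-module $F$ which is finite free over $A$. For a module $M$, let $\overline M$ be the quotient of $M$ by the intersection of the kernels of all maps to $P$-finite modules. Then $M\mapsto\overline M$ is an additive functor.

The weight $w\cdot\lambda$ lies in $X_L^+$ if and only if $w\in W^L$. It is then $p$-small for $L$, because $\rho-\rho_L$ vanishes on the coroots of $L$. So Lemma \ref{small} and Proposition \ref{kostant} apply to $L$ and $V^L(w\cdot\lambda)$.

\begin{lem}
One has $\overline{M_w}=M_\fp(w\cdot\lambda)$ if $w\in W^L$, and $\overline{M_w}=0$ otherwise.
\end{lem}

\begin{proof}
Let $\psi:M_w\to Y$ be a map to a $P$-finite module. If $w\notin W^L$, then $\pr{w\cdot\lambda}\alpha<0$ for some simple root $\alpha$ of $L$, and $\psi=0$ by Lemma \ref{rankone}\,a). Let $w\in W^L$. The natural map $M_w\to M_\fp(w\cdot\lambda)$ is onto, by Lemma \ref{small}\,b) for $L$. The $\fp_\QQ$-module generated by the singular vector $\psi(v_w)$ is finite dimensional, so it is $0$ or $V^L(w\cdot\lambda)_\QQ$. Hence $\psi_\QQ$ factors through $M_\fp(w\cdot\lambda)_\QQ$. As $Y$ is torsion-free, $\psi$ factors through $M_\fp(w\cdot\lambda)$.
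\end{proof}

\subsection{Proof of Theorem \ref{A}.}\label{pfA}
Put $D_i=\overline{C_i}$ for $i\ge-1$, so that $D_{-1}=V$. By Lemma \ref{quot}, this complex has the required terms. They are $A$-free $L$-modules, since $M_\fp(\xi)=U(\fu_P^-)\otimes V^L(\xi)$, and the differentials are $L$-linear because they are so over $\QQ$. Let $Y_\bullet$ be the kernel of $C_\bullet\to D_\bullet$. Since $C_\bullet$ is exact, $H_i(D_\bullet)\cong H_{i-1}(Y_\bullet)$.

Suppose that this homology is not zero in all degrees, and let $\mu$ be maximal among its weights. The set of weights of an $L$-module is $W_L$-stable, so $\mu\in X_L^+$.

Let $\xi=w\cdot\lambda$ with $w\in W^L$, and put $\fn_L=\fn\cap\fl$. By the PBW theorem, $M_\fp(\xi)=U(\fn)\otimes_{U(\fn_L)}V^L(\xi)$, whence
\[
H_\bullet(\fn,M_\fp(\xi))=H_\bullet(\fn_L,V^L(\xi)).
\]
By Proposition \ref{kostant} for $L$, the part of this homology with weights in $X_L^+$ is $A_\xi$, in degree $0$. On the other hand, for every $w\in W$, $H_\bullet(\fn,M_w)$ is $A_{w\cdot\lambda}$ in degree $0$, and $w\cdot\lambda\ne\mu$ if $w\notin W^L$. So $H_\bullet(\fn,C_i)_\mu\to H_\bullet(\fn,D_i)_\mu$ is bijective, that is,
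\[
H_\bullet(\fn,Y_i)_\mu=0\qquad\text{for all }i.
\]
The bounded double complex $(\Lambda^j\fn\otimes Y_i)_\mu$ therefore has an exact total complex. Its homology in the direction of $i$ is $(\Lambda^j\fn\otimes H_i(Y_\bullet))_\mu$, which vanishes for $j>0$ because $\mu$ is maximal. So the homology of the total complex is $H_\bullet(Y_\bullet)_\mu\ne0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{B}.}\label{pfB}
The resolution of Theorem \ref{A} is $L$-equivariant and $U(\fu_P^-)$-free. Hence $H_\bullet(\fu_P^-,V)$ is the homology of the complex of $L$-modules with terms
\[
A\otimes_{U(\fu_P^-)}D_i=\bigoplus_{w\in W^L(i)}V^L(w\cdot\lambda)\qquad(i\ge0).
\]
The $V^L(w\cdot\lambda)$ are lattices in pairwise non-isomorphic simple $L_\QQ$-modules, so all the differentials vanish. \qed

\section{Homology of the groups $U_P^-(\ZZ)$}

From now on, resolutions are written without their term of degree $-1$. We prove Theorem \ref{C} by lifting $D_\bullet$ to a completed group ring. Such lifting is a classical device (\cite[Chap.\,V]{La}, \cite{Sj}), which is also used in \cite{PT}.

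\subsection{The completed group ring.}\label{ring}
Put $\fu=\fu_P^-$ and $\Gamma=U_P^-(\ZZ)$. Give $-\sum_{\alpha\in\Delta}n_\alpha\alpha$ the degree $\sum_{\alpha\notin R_L}n_\alpha$. This grades $U(\fu)$. It also grades $V$ and the $D_i$, if the weight $\nu$ is given the degree of $\nu-\lambda$. These gradings are $L$-stable.

List the root vectors of $\fu$ as $f_1,\dots,f_r$, in order of non-decreasing degree, and put $g_j=\exp f_j$. Each element of $\Gamma$ is uniquely of the form $g_1^{k_1}\cdots g_r^{k_r}$ with $k_j\in\ZZ$. By Chevalley's commutator formula, $g_{j+1},\dots,g_r$ generate a normal subgroup $\Gamma_j$, and $g_j$ is central of infinite order in $\Gamma/\Gamma_j$ (see \cite[II.1.2, II.1.7]{Ja}).

Let $\widehat U$ be the completion of $U(\fu)_\QQ$ for the decreasing filtration by degree. The exponential series embeds $\Gamma$ in $\widehat U^\times$. Let $\Omega$ be the closure of the $A$-span of $\Gamma$, with the induced filtration. It acts on $V$, and $L(\ZZ)$ acts on it by filtered automorphisms.

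\begin{lem}
{\rm a)} One has $\gr\Omega=U(\fu)$, and $\gr V=V$ as a $U(\fu)$-module.

{\rm b)} One has $H_0(\Gamma,\Omega)=A$ and $H_i(\Gamma,\Omega)=0$ for $i>0$.
\end{lem}

\begin{proof}
a) The element $x_j=g_j-1$ has leading term $f_j$. By the PBW theorem, the monomials $x^m=x_1^{m_1}\cdots x_r^{m_r}$ form a topological basis of $\widehat U$. They lie in $\Omega$, and $g_j^k=\sum_n\binom kn x_j^n$ for all $k\in\ZZ$. Hence $\Omega$ consists of the series $\sum c_mx^m$ with $c_m\in A$, which gives a).

b) Put $\Omega_j=\Omega/(x_{j+1},\dots,x_r)$. By descending induction, $\Omega_j$ has the monomials in $x_1,\dots,x_j$ as a topological $A$-basis. Indeed, if this holds for $j$, then $x_j$ is central in $\Omega_j$, because $\Gamma/\Gamma_j$ spans a dense subring, and multiplication by $x_j$ shifts the basis. This multiplication is thus injective, with cokernel $\Omega_{j-1}$ of the stated form. The Hochschild--Serre spectral sequence for $\langle g_j\rangle\cong\ZZ$ now gives
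\[
H_\bullet(\Gamma/\Gamma_j,\Omega_j)\cong H_\bullet(\Gamma/\Gamma_{j-1},\Omega_{j-1}).
\]
Since $\Gamma_0=\Gamma$ and $\Omega_0=A$, this proves b).
\end{proof}

\subsection{Proof of Theorem \ref{C}.}
There is a filtered resolution $F_\bullet\to V$ with $\gr F_\bullet=D_\bullet$, in which each $F_i$ is a finite sum of copies of $\Omega$ with shifted filtrations. To construct it, lift the images of a homogeneous $U(\fu)$-basis of $D_0$. By successive approximation, the resulting map $F_0\to V$ is onto on each step of the filtration. So its kernel, which is complete, has associated graded module $\Ker(D_0\to V)$, and we repeat the construction with this kernel. By Lemma \ref{ring}\,b), the complex $A\otimes_\Omega F_\bullet$ computes $H_\bullet(\Gamma,V)$.

Both $\widehat U\otimes_\Omega F_\bullet$ and $\widehat U\otimes_{U(\fu)}D_\bullet$ are complete, with associated graded complex $(D_\bullet)_\QQ$. So both are free $\widehat U$-resolutions of $V_\QQ$. It follows that $\QQ\otimes_\Omega F_\bullet$ and $\QQ\otimes_{U(\fu)}D_\bullet$ have the same homology. Their terms have the same finite dimensions, and the second has zero differentials by \ref{pfB}. Hence the differentials of the $A$-free complex $A\otimes_\Omega F_\bullet$ vanish. Thus $H_i(\Gamma,V)=A\otimes_\Omega F_i$ has a finite filtration with
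\[
\gr H_i(\Gamma,V)=A\otimes_{U(\fu)}D_i=H_i(\fu,V).
\]

Let $l\in L(\ZZ)$. As $F_\bullet\to V$ is exact on each step of the filtration, the action of $l$ on $V$ lifts to an $l$-semilinear filtered chain map of $F_\bullet$. This map induces the action of $l$ on $H_i(\Gamma,V)$, and its associated graded map induces the action of $l$ on $H_i(\fu,V)$. So the filtration is $L(\ZZ)$-stable and the identification above is equivariant. The same argument, with $l=1$ and two choices of $F_\bullet$, shows that the filtration is independent of choices. Theorem \ref{B} concludes the proof. \qed

\section{The BGG complex as a summand of the standard complex}

\subsection{Standard complexes.}\label{std}
The standard complex $S^P_\bullet$ has terms $U(\fg)\otimes_{U(\fp)}(\Lambda^k(\fg/\fp)\otimes V)$. For $x=x_1\wedge\cdots\wedge x_k$, with $x_i\in\fg$ taken modulo $\fp$, its differential is
\begin{align*}
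d(1\otimes x\otimes v)={}&\sum_i(-1)^{i-1}\bigl(x_i\otimes x^{(i)}\otimes v-1\otimes x^{(i)}\otimes x_iv\bigr)\\
&+\sum_{i<j}(-1)^{i+j}\,1\otimes[x_i,x_j]\wedge x^{(i,j)}\otimes v,
\end{align*}
where superscripts indicate omitted factors. Over $U(\fu_P^-)$ it is the Chevalley--Eilenberg free resolution of $V$. We write $S_\bullet$ for $S_\bullet^B$, and $S^\alpha_\bullet$ for the complex of the minimal parabolic $\fp_\alpha=\fb\oplus Af$ attached to $\alpha\in\Delta$. The terms of $S_\bullet^\alpha$ are $\alpha$-finite.

\begin{lem}
The kernel $J_\bullet$ of the surjection $S_\bullet\to S^\alpha_\bullet$ is a contractible complex of modules.
\end{lem}

\begin{proof}
Put $E_i=\Lambda^i(\fg/\fp_\alpha)\otimes V$, and let $S_i^-\subseteq J_i$ be the module induced from the $\fb$-submodule $f\wedge E_{i-1}$ of $\Lambda^i(\fg/\fb)\otimes V$. Then $S_i/S_i^-=U(\fg)\otimes_{U(\fb)}E_i$. For $z\in E_i$, the formula for $d$ gives
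\[
d(1\otimes f\wedge z)\equiv f\otimes z-1\otimes fz\pmod{S_i^-}.
\]
So the sequence $0\to S_{i+1}^-\xrightarrow{d}S_i/S_i^-\to S_i^\alpha\to0$ is the tensor product of $U(\fm)$ with the exact sequence
\[
0\to A[f]\otimes E_i\xrightarrow{f\otimes1-1\otimes f}A[f]\otimes E_i\to E_i\to0 .
\]
Hence $d$ is injective on $S_{i+1}^-$, and $J_i=S_i^-\oplus dS_{i+1}^-$.
\end{proof}

\subsection{}\label{hom}
The splitting used in part b) below is a form of Enright's completeness property of Verma modules \cite{En}.

\begin{lem}
Let $\alpha\in\Delta$ and $M=M(\nu)$.

{\rm a)} If $\pr\nu\alpha<0$, the complex $\Hom(M,S_\bullet)$ is exact.

{\rm b)} If $\pr\nu\alpha\ge0$, the complex $\Hom(S_\bullet,M)$ is exact.
\end{lem}

\begin{proof}
By Lemma \ref{std}, it suffices to show that replacing $S_\bullet$ by $J_\bullet$ does not change these complexes. For a), this follows from Lemma \ref{rankone}\,a). For b), we need $\Hom(Y,M)=0=\Ext^1(Y,M)$ for $\alpha$-finite $Y$. The first equality holds because $M$ is free over $A[f]$.

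Let $0\to M\to Y'\to Y\to0$ be an extension of modules. We first show that it splits over $(\fsl_2)_\QQ$. Put $a=\pr{\nu+\rho}\alpha\geq1$ and $M'=\QQ[f]v$, where $v$ is the generator of $M$. As an $\fsl_2$-module, $M_\QQ=U(\fm)_\QQ\otimes M'$, and both $U(\fm)_\QQ$ and $Y_\QQ$ are direct sums of finite dimensional modules. By adjunction, it suffices to split every weight module extension of a finite dimensional simple module $F$ by $M'$. The Casimir operator of $\fsl_2$ does this unless $\dim F=a$. In that case, lift the highest weight vector of $F$ to a weight vector $u$. For weight reasons, $eu=0$ and $f^au=cf^av$ with $c\in\QQ$. Then $u-cv$ generates a complement to $M'$.

Thus each $u\in Y'$ can be written $m+t$, with $m\in M_\QQ$ and $f^kt=0$ for some $k$. Then $f^km\in M_\QQ\cap Y'=M$, and so $m\in M$, as $M$ is $A[f]$-free. The vectors of $Y'$ killed by a power of $f$ therefore form a complement to $M$. They form a submodule, because $\operatorname{ad}f$ is nilpotent on $\fg$.
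\end{proof}

\subsection{}\label{summand}

\begin{prop}
The resolution $D_\bullet$ is a direct summand of $S^P_\bullet$.
\end{prop}

\begin{proof}
Consider first the case $P=B$, and let $w_0$ be the longest element of $W$. Lemma \ref{hom}\,a) applies to every $M_w$ with $w\ne1$. So the map $C_0\to S_0$ given by the singular vector $1\otimes v_\lambda$ extends, by ascending induction, to a chain map $\iota:C_\bullet\to S_\bullet$. The projection of $V$ onto its lowest weight space induces a map
\[
S_N\to M(w_0\lambda-2\rho)=C_N.
\]
Lemma \ref{hom}\,b) applies to every $M_w$ with $w\ne w_0$. So this map extends, by descending induction, to a chain map $\pi:S_\bullet\to C_\bullet$.

The composite $\pi\iota$ acts on $H_0(C_\bullet)=V$ by a scalar $c\in A$, hence by $c$ on each $H_i(\fn,V)=C_i/\fn C_i$. Now $\iota$ is a map of free $U(\fn)$-resolutions lifting the identity of $V$. Modulo $\fn$, it therefore maps $C_N/\fn C_N$ isomorphically onto the cycles in $\Lambda^N\fn\otimes V$. These cycles have weight $w_0\cdot\lambda$, so they form the line $\Lambda^N\fn\otimes V_{w_0\lambda}$, which $\pi$ maps isomorphically onto $C_N/\fn C_N$. Hence $c$ is a unit, and $\pi\iota$ is an automorphism by Lemma \ref{nak}.

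For general $P$ we apply the functor of \ref{quot}; it remains to check that $\overline{S_i}=S_i^P$. The map $S_i\to S_i^P$ is onto and $S_i^P$ is $P$-finite. So it suffices to show, over $\QQ$, that every $\fb$-map from $\Lambda^i(\fg/\fb)\otimes V$ to a finite dimensional $\fp$-module $Y$ comes from a $\fp$-map on $\Lambda^i(\fg/\fp)\otimes V$. The source has a filtration with quotients $\Lambda^j(\fp/\fb)\otimes F_j$, where $F_j=\Lambda^{i-j}(\fg/\fp)\otimes V$ and the top quotient is $F_0$. For $j>0$,
\[
\Hom_\fb\bigl(\Lambda^j(\fp/\fb),F_j^*\otimes Y\bigr)=0.
\]
Indeed, a non-zero image would contain a highest weight vector for $\fl$, whereas a non-empty sum of negative roots of $L$ is never in $X_L^+$. So the map factors through $F_0$. It is then $\fp$-linear, because a $\fb$-invariant vector of the finite dimensional $\fp$-module $F_0^*\otimes Y$ is $\fp$-invariant.
\end{proof}

\subsection{Proof of Theorem \ref{D}.}
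Let $F$ be a $P$-module, finite free over $A$, and let $M=U(\fg)\otimes_{U(\fp)}F$. By \ref{conv}, $\Dist(G)\otimes_{\Dist(P)}F$ is $A$-free, so it is the $\Dist(G)$-submodule of $M_\QQ$ generated by $M$. Maps between modules such as $M$ therefore extend uniquely to the corresponding $\Dist(G)$-modules. Apply this to the differentials, the inclusion and the projection in Proposition \ref{summand}. \qed

\end{document}
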